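\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newcommand{\IH}{\mathbb H}
\newcommand{\IL}{\mathbb L}
\newcommand{\IE}{\mathbb E}
\newcommand{\IP}{\mathbb P}
\newcommand{\cT}{\mathcal T}
\newcommand{\sH}{\mathsf H}
\newcommand{\eps}{\varepsilon}
\newcommand{\TV}{d_{\rm TV}}
\newcommand{\HS}{{\rm HS}}
\newcommand{\tu}{\tilde u}

\begin{document}
\title{The Laplace Approximation for White Noise Forcing in the Navier-Stokes Equation, and the Bias of Weak Constraint 4DVAR}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Bayesian recovery of a white-in-time force in the 2D Navier-Stokes equation from Eulerian observations, in the limit of accurate data. The domain is periodic or has no-slip walls, the viscosity is arbitrary, and the spatial spectrum of the force may be as rough as any power law of finite trace. We prove that the posterior on the force is Gaussian up to an algebraically small error in total variation. The Gaussian is centred at the minimizer of a weak constraint 4DVAR functional whose model contains an explicit, data-independent Reynolds stress, and its precision is the Gauss-Newton Hessian. On the torus the stress vanishes, so the standard method is asymptotically exact. With walls it cannot be omitted. For smooth priors, standard 4DVAR still finds the centre of the posterior on the velocity, but its estimate of the force is displaced by an amount comparable to the posterior spread. We compute the limiting total variation error and show that it is positive for generic priors in every smooth bounded domain.
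\end{abstract}

\section{Introduction}

Weak constraint 4DVAR fits a fluid model to data by minimizing over an unknown force, which represents model error. Hoang, Law and Stuart \cite{HLS}, extending \cite{CDRS}, gave its Bayesian counterpart for the 2D Navier-Stokes equation with a white-in-time force. They proved that the posterior is well defined and depends continuously on the data, and they explored it by MCMC. Their motivation was to understand 4DVAR, which computes a mode of this posterior \cite{DLSV}. In practice the posterior is replaced by the Laplace approximation: the Gaussian centred at the mode, with the Gauss-Newton Hessian as precision. Whether that replacement is justified was left open.

The goal of this paper is to answer the question when the observational noise $\eps$ is small and the number of observed modes grows as $\eps\to0$. There are three results.
\begin{enumerate}
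\item The posterior on the force is asymptotically Gaussian in total variation (Theorem \ref{t:gauss}).
\item The Gaussian may be taken to be the Laplace approximation of 4DVAR, provided an explicit Reynolds stress $R_\eps$ is added to the model (Theorem \ref{t:laplace}). On the torus $R_\eps=0$.
\item For smooth priors, the total variation error of the uncorrected Laplace approximation tends to
\[
2\Psi\bigl(\tfrac12\|L_u^{-1}R\|_{L^2}\bigr)-1,\qquad R=\tfrac12\sum_k\sigma_kB(e_k,e_k)
\]
(Theorem \ref{t:bias}). Here $\Psi$ is the standard normal distribution function, $L_u$ is the linearization about the true flow, $B$ is the advection term, and $\sigma_k$ is the prior amplitude of the Stokes eigenfunction $e_k$. With no-slip walls $R\ne0$ for generic amplitudes (Proposition \ref{p:walls}).
\end{enumerate}

A heuristic in $\mathbb R^n$ shows where the stress comes from. Let $B$ be bilinear and consider
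\[
\dot u+Au+B(u,u)=\sigma\xi,\qquad \dot Y=u+\eps\dot\beta,
\]
with $\xi$ and $\dot\beta$ independent white noises. The data resolve time scales longer than $\eps/\sigma$, and leave a posterior variance close to $\eps\sigma/2$ in each component of $u(t)$. Writing bars for posterior means,
\[
\dot{\bar u}+A\bar u+B(\bar u,\bar u)+\overline{B(u-\bar u,u-\bar u)}=\sigma\bar\xi .
\]
The last term on the left has size $\eps$. So does the posterior standard deviation of a smooth time average of the force. A path which obeys the model exactly, as the 4DVAR path does, therefore cannot in general be central for both velocity and force.

The same count shows why general theory does not apply. Known bounds for the Laplace approximation \cite{SSW,HK,Spo,Kat} require at best $d^2\ll n$, where $d$ is the effective dimension and $n$ the sample size. Katsevich \cite{Kat} shows that this cannot be improved in general, the leading error being a skewness term. Here $n=\eps^{-2}$, and a single forced mode already gives $d\gtrsim\eps^{-1}$. White noise forcing is thus always at or beyond the barrier.

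The closest results for the Navier-Stokes equation concern deterministic dynamics on the torus with unknown initial condition. Nickl and Titi \cite{NT} proved posterior consistency. Konen and Nickl \cite{KN} proved a Bernstein-von Mises theorem for the trajectory in a Wasserstein metric, under very smooth priors. They set stochastic model error aside, and remark that the validity of Laplace approximations is unclear. In finite dimensions, Gaussian limits are known for deterministic chaotic models \cite{PJCB}, and Picard \cite{Pic} proved efficiency of the extended Kalman filter for small noise. Filter accuracy \cite{SAS} and reconstruction of deterministic forces \cite{Mar,BCKM} concern point estimates. We know of no earlier Gaussian approximation theorem for the posterior of \cite{HLS}.

The proof has two parts. First we linearize about a first guess which uses only past data. The resulting model is conditionally Gaussian in the sense of \cite{LS}, and Girsanov's formula compares it with the true model without any tail estimate on the posterior. Linearizing about a first guess is the idea of incremental 4DVAR \cite{CTH}, and retaining the mean of the quadratic remainder is the idea of second order filters \cite{Jaz}. Related biases of quadratic functionals appear in \cite{CR}. Second, we use the adjoint state of the linearized problem to bound the nonlinear 4DVAR functional from below globally, in the spirit of Brenier's duality \cite{Bre}.

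Section \ref{s:fwd} collects estimates for the forward problem. Section \ref{s:bayes} formulates the inverse problem and proves the Gaussian approximation. Section \ref{s:var} treats the Laplace approximation, and section \ref{s:bias} the bias of the standard method. Throughout, the time window is fixed and Stokes modes are observed continuously in time. As in the experiments of \cite{HLS}, the initial condition is known and the true force is drawn from the prior. We do not claim that our exponents are optimal.

\section{Forward Problem}\label{s:fwd}

Subsection \ref{ss:over} states the equation, subsection \ref{ss:spaces} fixes the function spaces, and subsection \ref{ss:lin} proves the two deterministic lemmas that we need.

\subsection{Overview}\label{ss:over}

Let $D\subset\mathbb R^2$ be a bounded connected domain with smooth boundary and no-slip conditions, or the torus with mean zero fields. Let $\IH$ be the usual $L^2$ space of divergence-free fields, $P$ the Leray projector, $A$ the Stokes operator and $B(f,g)=P(f\cdot\nabla g)$. The orthonormal eigenfunctions of $A$ are $e_k$, with eigenvalues $\lambda_k\asymp k$; on the torus we take the real Fourier modes. We fix $\nu,T>0$ and $u_0\in D(A^{3/4})$, and consider
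\begin{equation}\label{e:nse}
du+\bigl(\nu Au+B(u,u)\bigr)dt=dW,\qquad u(0)=u_0 .
\end{equation}
The equation is solved pathwise, as in \cite{Fla,HLS}, by subtracting $Z(t)=\int_0^te^{-\nu A(t-s)}dW(s)$.

\subsection{Function Spaces}\label{ss:spaces}

Let $\IH^s=D(A^{s/2})$, with norm $\|\cdot\|_s$, and put $|f|_s=\sup_{t\le T}\|f(t)\|_s$. Let $\IL=L^2(0,T;\IH)$, with inner product $(\cdot,\cdot)$. We write $L^q$ for $L^q((0,T)\times D)$ and $L^2\IH^s$ for $L^2(0,T;\IH^s)$. The projection onto the modes with $\lambda_k\le\ell^2$ is $\Pi_\ell$.

For $0\le s\le3$ the space $\IH^s$ embeds in $H^s(D)^2$, and for $0\le s<\frac12$ the projector $P$ maps $H^s(D)^2$ into $\IH^s$ \cite{FM,Tem}. Sobolev multiplication and integration by parts give, for $1<a<\frac32$,
\begin{equation}\label{e:B}
\begin{gathered}
\|B(f,g)\|_{a-1}\le C\|f\|_a\|g\|_a,\\
\|B(f,g)\|_{-1}\le\bigl\||f||g|\bigr\|_{L^2(D)},\qquad
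\|B(f,g)\|_{-2}\le C\bigl\||f||g|\bigr\|_{L^{3/2}(D)} .
\end{gathered}
\end{equation}
By Agmon's inequality, every $f\in\Pi_\ell\IH$ satisfies $\|f\|_\infty\le C\ell\|f\|_0$ and $\|\nabla f\|_\infty\le C\ell\|f\|_1$. By duality,
\begin{equation}\label{e:weyl}
\sum_{\lambda_k\le\ell^2}\bigl(|e_k(x)|^2+\lambda_k^{-1}|\nabla e_k(x)|^2\bigr)\le C\ell^2,\qquad x\in D.
\end{equation}

Let $\cT F(t)=\int_0^te^{-\nu A(t-s)}F(s)ds$, and define the weak norm $[F]=\|\cT F\|_\IL$. Working mode by mode gives
\begin{equation}\label{e:T}
[F]\le C\|F\|_{L^2\IH^{-2}},\quad
\|(1-\Pi_\ell)\cT F\|_\IL\le C\ell^{-1}\|F\|_{L^2\IH^{-1}},\quad
|\cT F|_s\le C\|F\|_{L^2\IH^{s-1}} .
\end{equation}

\subsection{Linearization and Regularity}\label{ss:lin}

For a bounded divergence-free field $b(t,x)$ put
\[
B_bd=B(b,d)+B(d,b),\qquad B_b^*\phi=-P\bigl((\nabla\phi+\nabla\phi^{\sf T})b\bigr),\qquad L_b=\partial_t+\nu A+B_b,
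\]
where $L_b$ carries a zero initial condition. Since $\|e^{-\nu At}B_bd\|_0\le Ct^{-1/2}\|b\|_{L^\infty}\|d\|_0$, the operator $\cT B_b$ is of weakly singular Volterra type. Hence $U_b=(1+\cT B_b)^{-1}$ is bounded on $\IL$, with norm controlled by $\|b\|_{L^\infty}$. It depends continuously on $b\in L^\infty$, and $L_b^{-1}=U_b\cT$.

\begin{lemma}\label{l:pert}
Let $1<a<\frac32$, $|b|_a\le K$ and $\iota\in\{0,1\}$. Let $L_bd+\iota B(d,d)=F$ with $d(0)=0$. If $\iota=1$, assume that $\|F\|_{L^2\IH^{a-1}}$ is small enough in terms of $K$. Then
\[
|d|_a\le C_K\|F\|_{L^2\IH^{a-1}},\qquad \|d\|_\IL\le C_K[F],\qquad \|d\|_{L^4}\le C_K\|F\|_{L^2\IH^{-1}} .
\]
\end{lemma}

\begin{proof}
We have $d=\cT F-\cT B_{b+\iota d/2}d$. By \eqref{e:B}, the operator $\cT B_{b+\iota d/2}$ has kernel at most $C(K+\iota|d|_a)t^{-1/2}$, both on $\IH^a$ and on $\IH$. The singular Gronwall lemma, with a continuity argument when $\iota=1$, gives the first two bounds. The third follows from the energy inequality and Ladyzhenskaya's inequality $\|d\|_{L^4}^2\le C|d|_0\|d\|_{L^2\IH^1}$.
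\end{proof}

\begin{lemma}\label{l:reg}
Let $1<a<\frac32$. If $Z\in C([0,T];\IH^a)$ then $u\in C([0,T];\IH^a)$.
\end{lemma}

\begin{proof}
The energy estimate puts $v=u-Z$, and hence $u$, in $L^\infty\IH\cap L^2\IH^1$. By Agmon's inequality $\|B(u,u)\|_0^2\le C(\|v\|_0\|v\|_2+\|Z\|_a^2)\|u\|_1^2$. Testing the equation for $v$ with $Av$ therefore gives
\[
\tfrac{d}{dt}\|v\|_1^2\le C\bigl(\|v\|_0^2\|u\|_1^2+\|Z\|_a^2\bigr)\|u\|_1^2 .
\]
Gronwall's lemma shows that $|u|_1<\infty$. Then $\|B(u,u)\|_{-1/2}\le C\|u\|_1^2$ is bounded, and Duhamel's formula concludes.
\end{proof}

\section{Bayesian Inverse Problem With Model Error}\label{s:bayes}

We describe the prior and likelihood in subsections \ref{ss:prior} and \ref{ss:like}. Subsection \ref{ss:guess} constructs the first guess, and subsection \ref{ss:post} proves that the posterior is asymptotically Gaussian.

\subsection{Prior}\label{ss:prior}

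Let $\xi$ be a white noise on $\IL$, with law $\rho$, and let $\dot W=Q^{1/2}\xi$, where $Qe_k=\sigma_k^2e_k$. We make inference about $\xi$, which determines $W$.

\begin{assumption}\label{a:prior}
There is $\alpha\in(1,\frac32]$ such that $0\le\sigma_k\le C\lambda_k^{-\alpha/2}$ for all $k$.
\end{assumption}

Faster decay and vanishing amplitudes are allowed. The value $\alpha=1$ is the borderline at which the trace of $Q$ can be infinite. Every prior of \cite{HLS} with nonincreasing $\sigma_k$ satisfies the assumption with $\alpha=\frac32$.

An Ornstein-Uhlenbeck process started at $0$, with rate $\omega$ and stationary variance at most $s$, has $\IE\sup_{t\le T}|\cdot|^2\le Cs\log(2+\omega)$. Summing over modes and using Lemma \ref{l:reg}, we see that $Z$ and $u$ lie almost surely in $C([0,T];\IH^a)$ for every $a<\alpha$. From now on $a$ denotes a number in $(1,\alpha)$.

\subsection{Likelihood}\label{ss:like}

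Fix a cutoff $\mu$, write $\Pi=\Pi_\mu$, and observe
\[
dY=\Pi u\,dt+\eps\,d\beta,\qquad Y(0)=0,
\]
where $\beta$ is a standard Brownian motion in $\Pi\IH$, independent of $\xi$. This is the usual idealization of frequent measurements, $\eps^2$ being the noise variance times the sampling interval. The posterior $\rho^Y$ is given by
\begin{equation}\label{e:post}
\frac{d\rho^Y}{d\rho}\propto e^{-\Phi(u)},\qquad
\Phi(v)=\frac1{2\eps^2}\|\Pi v\|_\IL^2-\frac1{\eps^2}\int_0^T\langle\Pi v,dY\rangle .
\end{equation}
For every $v$ used below, either $\Pi v$ or $\Pi(v-W)$ is absolutely continuous in time. Since $W$ and $Y$ have zero covariation, the It\^o integral in \eqref{e:post} equals $\langle\Pi v(T),Y(T)\rangle-\int\langle Y,d\Pi v\rangle$. This form defines it for fixed $Y$.

The natural scales are
\[
\kappa=\eps^{-1/(2+\alpha)},\qquad \vartheta=\kappa^{1-\alpha}=\eps^{(\alpha-1)/(\alpha+2)},
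\]
so that $\eps\vartheta=\kappa^{-1-2\alpha}$. We always assume that $\mu\ge\kappa$. Limits are taken as $\eps\to0$, under the joint law $\IP$ of $(\xi,Y)$. We write $X\prec x$ if $X/x=O_\IP(\kappa^\delta)$ for every $\delta>0$.

For a bounded field $b$ define the linearized forward map and the Gauss-Newton Hessian by
\[
S_b=L_b^{-1}Q^{1/2},\qquad \sH_b=1+\eps^{-2}S_b^*\Pi S_b,\qquad \|\eta\|_{\sH_b}^2=(\eta,\sH_b\eta).
\]
The operator $S_b$ is Hilbert-Schmidt on $\IL$, and $S_b\xi=U_bZ$. For $\eta\in\IL$, the Gaussian $N(\eta,\sH_b^{-1})$ is the measure with $\rho$-density proportional to $\exp\bigl((\sH_b\eta,\xi)-\|\Pi S_b\xi\|_\IL^2/2\eps^2\bigr)$.

We use the following fact \cite[Section 3.2]{dlPG}. For a Banach space valued polynomial of degree at most two in a Gaussian vector, all moments of the norm are equivalent, with universal constants.

\subsection{A First Guess}\label{ss:guess}

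Let $\mathsf G$ be diagonal, with entries $g_k=\eps^{-1}\lambda_k^{-\alpha/2}$ for $\lambda_k\le\kappa^2$ and $g_k=0$ otherwise. Define $m$ from the data by
\[
dm=-\nu Am\,dt+\mathsf G(dY-\Pi m\,dt),\qquad m(0)=u_0 .
\]
Let $\Omega=\nu A+\mathsf G$, with entries $\omega_k$. Then $\zeta:=u-m=z+w$, where
\[
z(t)=\int_0^te^{-\Omega(t-s)}(dW-\eps\mathsf G\,d\beta),\qquad w(t)=-\int_0^te^{-\Omega(t-s)}B(u,u)\,ds .
\]
The modes $z_k$ are independent Ornstein-Uhlenbeck processes. Let $s_k(t)$ be their variances, and define the deterministic field
\[
r(t)=\IE B(z,z)=\sum_ks_k(t)B(e_k,e_k).
\]
For every $k$ we have $\omega_k\ge c\max(\lambda_k,\eps^{-1}\lambda_k^{-\alpha/2})$. Hence $s_k\le C\lambda_k^{-\alpha}/\omega_k\le C\bar s_k$, where $\bar s_k=\min(\eps\lambda_k^{-\alpha/2},\lambda_k^{-\alpha-1})$. Dyadic summation with \eqref{e:weyl} gives
\begin{equation}\label{e:s}
\sum_k\bar s_k|e_k(x)|^2\le C\kappa^{-2\alpha},\qquad \sum_k\lambda_k^a\bar s_k\le C\kappa^{2a-2\alpha},\qquad \bar s_k/\omega_k\le C\eps^2 .
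\end{equation}
In particular $|r|_{-1}\le C\kappa^{-2\alpha}$ and $|r|_{a-1}\to0$.

\begin{lemma}\label{l:z}
For every $q<\infty$,
\[
\IE|z|_a^2\le C\kappa^{2a-2\alpha}\log\kappa,\qquad \IE\|z\|_{L^q}^q\le C\kappa^{-q\alpha},\qquad \IE[B(z,z)-r]^2\le C\eps^2\vartheta^2 .
\]
\end{lemma}

\begin{proof}
The first two bounds follow from \eqref{e:s} and Gaussianity. Put $X=B(z,z)-r$. By \eqref{e:B} and \eqref{e:T},
\[
\IE\|(1-\Pi_\kappa)\cT X\|_\IL^2\le C\kappa^{-2}\kappa^{-4\alpha}=C\eps^2\vartheta^2 .
\]
For $\lambda_j\le\kappa^2$ let $X_j=\langle X,e_j\rangle$ and $b_{klj}=\frac12\int_De_k\cdot(\nabla e_j+\nabla e_j^{\sf T})e_l$. Wick's formula gives
\[
0\le\IE X_j(t)X_j(t')\le C\sum_{k,l}b_{klj}^2\,\bar s_k\bar s_l\,e^{-\omega_l|t-t'|}.
\]
Integrating in time, and using \eqref{e:s} and Bessel's inequality in $l$, we obtain
\[
\IE\langle\cT X(t),e_j\rangle^2\le\frac C{\lambda_j}\sum_{k,l}b_{klj}^2\bar s_k\frac{\bar s_l}{\omega_l}
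\le\frac{C\eps^2}{\lambda_j}\int_D|\nabla e_j|^2\sum_k\bar s_k|e_k|^2\le C\eps^2\kappa^{-2\alpha}.
\]
There are at most $C\kappa^2$ such indices $j$.
\end{proof}

\begin{lemma}\label{l:w}
Let $\delta>0$ be small and $a=\alpha-\delta$. For $0\le s\le a$ and $t\le T$,
\[
\|w(t)\|_s\le C\kappa^{s-1-\alpha+3\delta}\sup_{t'\le t}\|u(t')\|_a^2 .
\]
\end{lemma}

\begin{proof}
Use \eqref{e:B} and $e^{-\omega t}\le C(\omega t)^{\delta-1}$. It remains to bound $\lambda_k^{(s-a+1)/2}\omega_k^{\delta-1}$. With $x=\lambda_k/\kappa^2$ we have $\omega_k\ge c\kappa^2\max(x,x^{-\alpha/2})$. The resulting bound increases for $x\le1$ and decreases for $x\ge1$, so it is at most $C\kappa^{s-a-1+2\delta}$.
\end{proof}

Lemmas \ref{l:z} and \ref{l:w}, with $\IH^1\subset L^4(D)$, show that
\begin{equation}\label{e:guess}
|u-m|_a\to0\ \text{ in probability},\qquad |m|_a=O_\IP(1),\qquad \|u-m\|_{L^4}\prec\kappa^{-\alpha}.
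\end{equation}

\subsection{Posterior}\label{ss:post}

We have $B(u,u)=B_mu-B(m,m)+B(\zeta,\zeta)$. Replacing the last term by $r$ gives the linear equation
\begin{equation}\label{e:lin}
d\tu+\bigl(\nu A\tu+B_m\tu-B(m,m)+r\bigr)dt=dW,\qquad \tu(0)=u_0 .
\end{equation}
Thus $\tu=\tu^0+S_m\xi$, where $\tu^0$ and $m$ depend only on $Y$. Let $\gamma^Y$ be the probability measure with $\rho$-density proportional to $e^{-\Phi(\tu)}$. For fixed $Y$ the exponent is quadratic in $\xi$, so $\gamma^Y=N(\bar\xi,\sH_m^{-1})$. Its mean $\bar\xi\in\IL$ and the field $\bar u=\tu^0+S_m\bar\xi$ are characterized by
\begin{equation}\label{e:normal}
(\bar\xi,\eta)=\eps^{-2}\int_0^T\langle\Pi S_m\eta,dY-\bar u\,dt\rangle,\qquad\eta\in\IL .
\end{equation}

\begin{theorem}\label{t:gauss}
Under Assumption \ref{a:prior}, uniformly over all $\mu\ge\kappa$,
\[
\TV(\rho^Y,\gamma^Y)\prec\vartheta,\qquad \|u-\tu\|_\IL\prec\eps\vartheta .
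\]
\end{theorem}

\begin{proof}
Fix a small $\delta>0$, let $a=\alpha-\delta$, and take $K>\|u_0\|_a$. Let $\tau$ be the first time at which $\|m\|_a$ reaches $K$, or $T$ if there is none. Let $\mathcal G$ be the event
\[
|z|_a\le1,\qquad \|z\|_{L^6}\le\kappa^{\delta-\alpha},\qquad [B(z,z)-r]\le\kappa^\delta\eps\vartheta .
\]
By Lemma \ref{l:z} and equivalence of moments, $\IP(\mathcal G^c)=O(\eps^n)$ for every $n$.

Work on $\mathcal G$ and on $[0,\tau]$. There $\|u\|_a\le K+1+\|w\|_a$. Lemma \ref{l:w} with $s=a$ and a continuity argument give $\|w\|_a\le1$ for small $\eps$. The same lemma then gives $\|w\|_0\le C_K\kappa^{-1-\alpha+3\delta}$ and $\|w\|_{L^6(D)}\le C_K\kappa^{-\alpha+3\delta}$. The difference $\chi=u-\tu$ solves
\begin{equation}\label{e:chi}
L_m\chi=-F,\qquad F=B(\zeta,\zeta)-r=\bigl(B(z,z)-r\bigr)+B_zw+B(w,w).
\end{equation}
The last two terms are estimated by the third bound in \eqref{e:B}, H\"older's inequality and \eqref{e:T}. All operators involved are causal, so
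\begin{equation}\label{e:small}
\|\cT F\|_{L^2(0,\tau;\IH)}+\|\chi\|_{L^2(0,\tau;\IH)}\le\eps h\ \text{ on }\mathcal G,\qquad h:=C_K\kappa^{6\delta}\vartheta .
\end{equation}
By \eqref{e:guess} the event $\{|m|_a<K\}$, on which $\tau=T$, has probability close to one for large $K$. This proves the second claim, and also that $[F]\prec\eps\vartheta$.

The process $\chi$ is adapted, because $m$ uses only past data. Substituting $dY=\Pi u\,dt+\eps\,d\beta$ gives $e^{\Phi(u)-\Phi(\tu)}=X_T$, where
\[
X_t=\exp\Bigl(-\frac1\eps\int_0^t\langle\Pi\chi,d\beta\rangle-\frac1{2\eps^2}\int_0^t\|\Pi\chi\|_0^2\,ds\Bigr)
\]
is a nonnegative local martingale. The $\rho^Y$-density of $\gamma^Y$ is proportional to $X_T$, so $\TV(\rho^Y,\gamma^Y)\le\IE(|X_T-1|\mid Y)$. The event $\{|m|_a<K\}$ depends only on $Y$, and $\IE X_\tau\le1$. Hence
\[
\IE\bigl(1_{\{|m|_a<K\}}\TV(\rho^Y,\gamma^Y)\bigr)\le\IE|X_\tau-1|\le2\,\IE(1-X_\tau)_+ .
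\]
Let $\tau'$ be the first time at which $\int_0^t\|\chi\|_0^2$ exceeds $\eps^2h^2$. By \eqref{e:small}, $X_\tau=X_{\tau\wedge\tau'}$ on $\mathcal G$. Moreover $\IE(X_{\tau\wedge\tau'}-1)^2\le e^{h^2}-1$. The right side above is therefore at most $2\IP(\mathcal G^c)+Ch$, which proves the first claim.
\end{proof}

\section{Weak Constraint 4DVAR}\label{s:var}

The Gaussian $\gamma^Y$ depends on our choice of first guess. We now replace it by one defined through the 4DVAR minimizer. Subsection \ref{ss:laplace} states the result. Subsections \ref{ss:mean} and \ref{ss:cov} study the mean and covariance of $\gamma^Y$, and subsection \ref{ss:min} locates the global minimizers.

\subsection{The Laplace Approximation}\label{ss:laplace}

Given a known source $G$ and a control $\eta\in\IL$, let $v^\eta$ solve
\[
\partial_tv+\nu Av+B(v,v)+G=Q^{1/2}\eta,\qquad v(0)=u_0,
\]
and define
\[
I_G(\eta)=\tfrac12\|\eta\|_\IL^2+\Phi(v^\eta).
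\]
Minimizing $I_0$ is standard weak constraint 4DVAR.

Let $c_k(t)$ be the posterior variance of the $k$th velocity mode when $B$ is deleted from \eqref{e:nse}. Explicitly, $c_k(t)/\sigma_k^2$ is the diagonal of the Green's function of
\begin{equation}\label{e:green}
-\partial_t^2+\nu^2\lambda_k^2+\eps^{-2}\sigma_k^21_{\{\lambda_k\le\mu^2\}},\qquad f(0)=0,\quad f'(T)+\nu\lambda_kf(T)=0 .
\end{equation}
The Reynolds stress term is
\[
R_\eps(t)=\sum_kc_k(t)B(e_k,e_k).
\]
It does not depend on the data. It vanishes on the torus, where each $e_k$ is a shear flow. When $B$ is deleted, the estimator $m$ has error $z$, so $c_k\le s_k$. Thus $|R_\eps|_{-1}\le C\kappa^{-2\alpha}$ and $|R_\eps|_{a-1}\to0$.

\begin{assumption}\label{a:mu}
There is $\alpha_0<\alpha$ such that $\kappa\le\mu\le\kappa^{\alpha_0}$.
\end{assumption}

Then $\vartheta_\mu:=\mu\kappa^{-\alpha}$ tends to zero algebraically, $\vartheta\le\vartheta_\mu$, and $\eps\mu^2\le1$. For $\alpha=\frac32$ the number of observed modes may be of order $\eps^{-b}$ for any $b\in[\frac47,\frac67)$.

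\begin{theorem}\label{t:laplace}
Let Assumptions \ref{a:prior} and \ref{a:mu} hold. With probability tending to one, $I_{R_\eps}$ has a global minimizer. Every global minimizer $\hat\xi$, with trajectory $\hat v$, satisfies
\[
\TV\bigl(\rho^Y,N(\hat\xi,\sH_{\hat v}^{-1})\bigr)\prec\vartheta_\mu,\qquad
\|u-\hat v-S_{\hat v}(\xi-\hat\xi)\|_\IL\prec\eps\vartheta_\mu .
\]
On the torus this holds for the standard functional $I_0$.
\end{theorem}

The second bound says that the posterior on the velocity is the tangent linear image of this Gaussian, centred at $\hat v$, up to $o(\eps)$. For the periodic domain and the prior $Q=\pi^4A^{-2}$ used numerically in \cite{HLS}, taking $\mu=\kappa$ gives a total variation error $O_\IP(\eps^\theta)$ for every $\theta<\frac17$.

\subsection{The Mean}\label{ss:mean}

Write $\bar\IE$ for integration against $\gamma^Y$, so that $\bar u=\bar\IE\tu$. Estimates pass from $\IP$ to $\bar\IE$ by the following principle. Suppose that, for fixed $Y$, $X$ is a Banach space valued polynomial of degree at most two in $Z$. Equivalence of moments and the Paley-Zygmund inequality give universal $c,c_0>0$ such that
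\[
\gamma^Y\bigl(\|X\|\ge c\,(\bar\IE\|X\|^4)^{1/4}\bigr)\ge c_0 .
\]
An event of small $\IP$-probability has small $\rho^Y$-probability for most $Y$, and hence small $\gamma^Y$-probability by Theorem \ref{t:gauss}. Therefore any bound in probability on $\|X\|$ also holds for $(\bar\IE\|X\|^4)^{1/4}$. We call this the \emph{transfer principle}.

\begin{lemma}\label{l:mean}
We have $|\bar u-m|_a\to0$ in probability, and
\[
\bar\IE\|\tu-m\|_{L^4}^4\prec\kappa^{-4\alpha},\qquad [\,\bar\IE B(\tu-m,\tu-m)-r\,]\prec\eps\vartheta .
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{l:pert} to \eqref{e:chi} and use \eqref{e:guess}. This gives $|\chi|_a\to0$ and $\|\chi\|_{L^4}\prec\kappa^{-2\alpha}$. Since $\tu-m=\zeta-\chi$, we get $|\tu-m|_a\to0$ and $\|\tu-m\|_{L^4}\prec\kappa^{-\alpha}$. Also $B(\tu-m,\tu-m)-r=F-B_{\zeta-\chi/2}\chi$, whose weak norm is at most $[F]+C|\zeta-\chi/2|_a\|\chi\|_\IL\prec\eps\vartheta$. Now apply the transfer principle.
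\end{proof}

\begin{lemma}\label{l:adj}
There is a field $p$, depending only on $Y$, with $\|\nabla p\|_{L^\infty}\prec\eps\mu$, such that
\begin{equation}\label{e:dual}
\int_0^T\langle\Pi d,dY-\bar u\,dt\rangle=(p,L_md)
\end{equation}
whenever $d\in L^2\IH^1$, $\partial_td\in L^2\IH^{-1}$ and $d(0)=0$. In particular $\bar\xi=\eps^{-2}Q^{1/2}p$.
\end{lemma}

\begin{proof}
For $v\in\IL$ let $p^v$ solve the backward Volterra equation
\[
p^v=p_0^v-\cT^*B_m^*p^v,\qquad p_0^v(t)=\int_t^Te^{-\nu A(s-t)}\Pi(dY-v\,ds),
\]
and put $p=p^{\bar u}$. Since $d=\cT L_0d$, Fubini's theorem shows that the left side of \eqref{e:dual} equals $(p_0^{\bar u},L_0d)=(p+\cT^*B_m^*p,L_0d)=(p,L_md)$. The formula for $\bar\xi$ then follows from \eqref{e:normal}.

The map $v\mapsto p^v$ is affine, so $p=\bar\IE p^{\tu}$. By the transfer principle it suffices to bound $p^{\tu}$ under $\IP$. There
\[
p_0^{\tu}=\eps O+\cT^*\Pi\chi,\qquad O(t)=\int_t^Te^{-\nu A(s-t)}d\beta(s).
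\]
Let $\delta>0$ be small. The Gaussian field $O$ satisfies $|O|_{1+\delta}\prec\mu^{1+\delta}$. By \eqref{e:weyl}, $\nabla O$ has pointwise variance at most $C\mu^2$. Its increments have variance at most $C\mu^C(|t-t'|+|x-x'|)$, so chaining gives $\|\nabla O\|_{L^\infty}\prec\mu$. Next, $\cT^*\Pi\chi$ takes values in $\Pi\IH$, and $|\cT^*\Pi\chi|_1\le C\|\chi\|_\IL\prec\eps$. Altogether
\[
|p_0^{\tu}|_{1+\delta}+\|\nabla p_0^{\tu}\|_{L^\infty}\prec\eps\mu^{1+\delta}.
\]
Finally $\|B_m^*\phi\|_\delta\le C\|m\|_a\|\phi\|_{1+\delta}$. The singular Gronwall lemma gives $|p^{\tu}|_{1+\delta}\prec\eps\mu^{1+\delta}$, and smoothing by $\cT^*$ gives the same bound for $|p^{\tu}-p_0^{\tu}|_{2+\delta/2}$. Since $\IH^{2+\delta/2}\subset C^1(\bar D)^2$ and $\delta$ is arbitrary, the lemma follows.
\end{proof}

\subsection{The Covariance}\label{ss:cov}

Under $\gamma^Y$ the field $\tu$ has covariance $C_m=S_m\sH_m^{-1}S_m^*$ on $\IL$. Let $C_0$ be the same operator with $m$ replaced by $0$. It is the posterior covariance of the Stokes problem, whose pointwise variances are the $c_k$.

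\begin{lemma}\label{l:cov}
Let $\mathsf C$ be $C_m$ or $C_0$. Then $\|\mathsf C\|=O_\IP(\eps^2)$. Uniformly over matrix fields $J$, acting by multiplication, and bounded divergence-free fields $b$,
\begin{equation}\label{e:HS}
\|J\mathsf C^{1/2}\|_\HS\prec\kappa^{-\alpha}\|J\|_{L^4},\qquad
\|\cT B_b\mathsf C^{1/2}\|_\HS\prec\eps\kappa\|b\|_{L^4}.
\end{equation}
Moreover $\bar R:=\bar\IE B(\tu-\bar u,\tu-\bar u)$ satisfies $[\bar R-R_\eps]\prec\eps\vartheta$.
\end{lemma}

\begin{proof}
If $d=S_m\eta$ then $d=\cT Q^{1/2}\eta-\cT B_md$. We have
\begin{equation}\label{e:high}
\|(1-\Pi)\cT Q^{1/2}\|\le C\mu^{-2-\alpha}\le C\eps .
\end{equation}
With \eqref{e:T} this gives $\|(1-\Pi)d\|_\IL\le C\eps\|\eta\|_\IL+C\mu^{-1}|m|_a\|d\|_\IL$. Hence, with probability tending to one,
\begin{equation}\label{e:op}
\|S_m\eta\|_\IL\le C\eps\|\eta\|_{\sH_m}\quad\text{for all }\eta\in\IL .
\end{equation}
This bounds $\|C_m\|$, and the same argument applies to $C_0$.

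Let $V(t,x)$ be the pointwise variance of a Gaussian field with covariance $\mathsf C$. Then $\|V\|_{L^2}\prec\kappa^{-2\alpha}$, by Lemma \ref{l:mean} for $C_m$ and by \eqref{e:s} for $C_0$. Since $\|J\mathsf C^{1/2}\|_\HS^2\le\iint|J|^2V$, the first bound in \eqref{e:HS} follows. By \eqref{e:T} it also gives
\[
\|(1-\Pi_\kappa)\cT B_b\mathsf C^{1/2}\|_\HS\prec\kappa^{-1-\alpha}\|b\|_{L^4}=\eps\kappa\|b\|_{L^4}.
\]
For the low modes, \eqref{e:weyl} gives
\[
\|\Pi_\kappa\cT B_b\|_\HS^2\le C\sum_{\lambda_j\le\kappa^2}\lambda_j^{-1}\iint|b|^2|\nabla e_j|^2\le C\kappa^2\|b\|_{L^2}^2 .
\]
As $\|\mathsf C^{1/2}\|=O_\IP(\eps)$, the second bound in \eqref{e:HS} follows.

Put $\Gamma_m=S_mS_m^*=U_m\Gamma_0U_m^*$. The definition of $\sH_m$ gives $C_m=(1-\eps^{-2}C_m\Pi)\Gamma_m$, and likewise $C_0=\Gamma_0(1-\eps^{-2}\Pi C_0)$. Also $\Gamma_m-\Gamma_0=-U_m\cT B_m\Gamma_0-\Gamma_m(\cT B_m)^*$. Therefore
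\begin{align*}
C_m-C_0&=(1-\eps^{-2}C_m\Pi)(\Gamma_m-\Gamma_0)(1-\eps^{-2}\Pi C_0)\\
&=-(1-\eps^{-2}C_m\Pi)U_m\cT B_mC_0-C_m(\cT B_m)^*(1-\eps^{-2}\Pi C_0).
\end{align*}
Let $f\in\IL$ be bounded in time with finitely many modes, and put $\phi=\cT^*f$ and $J=\frac12(\nabla\phi+\nabla\phi^{\sf T})$. Since $\phi\in L^\infty\IH^1\cap L^2\IH^2$, we have $\|J\|_{L^4}\le C\|f\|_\IL$. Now
\[
(\cT(\bar R-R_\eps),f)=-{\rm Tr}\bigl(PJ(C_m-C_0)\bigr).
\]
Insert the formula for $C_m-C_0$ and use cyclicity of the trace. Each of the two terms is at most $O_\IP(1)\|J\mathsf C^{1/2}\|_\HS\|\cT B_m\mathsf C^{1/2}\|_\HS$, with $\mathsf C=C_0$ or $C_m$. By \eqref{e:HS} this is $\prec\eps\vartheta\|f\|_\IL$, uniformly in $f$.
\end{proof}

Averaging \eqref{e:lin} under $\gamma^Y$ gives
\begin{equation}\label{e:ubar}
\partial_t\bar u+\nu A\bar u+B(\bar u,\bar u)+R_\eps=Q^{1/2}\bar\xi+\bar F,\qquad \bar F=B(\bar u-m,\bar u-m)-r+R_\eps .
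\end{equation}
We can also write $\bar F=\bigl(\bar\IE B(\tu-m,\tu-m)-r\bigr)+(R_\eps-\bar R)$. Lemmas \ref{l:mean} and \ref{l:cov} therefore give
\begin{equation}\label{e:Fbar}
[\bar F]\prec\eps\vartheta,\qquad \|\bar F\|_{L^2\IH^{-1}}\prec\kappa^{-2\alpha},\qquad |\bar F|_{a-1}\to0\ \text{ in probability}.
\end{equation}
So the mean nearly solves the corrected model.

\subsection{The Minimizers}\label{ss:min}

The next result covers the corrected and standard functionals together. The shift $\varrho$ lets the control imitate the stress when it is missing from the model.

\begin{proposition}\label{p:min}
Let $G$ be $R_\eps$ or $0$. Let $\varrho=\varrho_\eps\in\IL$ be deterministic, with $\|\varrho\|_\IL\le\kappa$ and
\[
\Delta:=\eps\|\varrho\|_\IL+\eps^{-1}[R_\eps-G-\eps Q^{1/2}\varrho]\to0 .
\]
With probability tending to one, $I_G$ has a global minimizer. There is a random variable $\mathsf E\prec\Delta+\vartheta_\mu$, tending to zero in probability, such that every global minimizer $\hat\xi$, with trajectory $\hat v$, satisfies
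\begin{equation}\label{e:loc}
\|\hat\xi-\bar\xi+\eps\varrho\|_{\sH_m}+\eps^{-1}\|\hat v-\bar u\|_\IL\le\mathsf E .
\end{equation}
Moreover $|\hat v-m|_a\to0$ in probability, and
\begin{equation}\label{e:hess}
\|(S_{\hat v}-S_m)\sH_m^{-1/2}\|_\HS\prec\eps\vartheta,\qquad
\TV\bigl(N(\hat\xi,\sH_m^{-1}),N(\hat\xi,\sH_{\hat v}^{-1})\bigr)\prec\vartheta .
\end{equation}
\end{proposition}

\begin{proof}
We work on events of probability tending to one. In this proof $C$ denotes random constants which are $O_\IP(1)$ and independent of the control.

\emph{Step 1: a reference trajectory.} Put $\xi_*=\bar\xi-\eps\varrho$, $v_*=v^{\xi_*}$ and $d_*=v_*-\bar u$. By \eqref{e:ubar},
\[
L_{\bar u}d_*+B(d_*,d_*)=-\bar F+R_\eps-G-\eps Q^{1/2}\varrho .
\]
Lemmas \ref{l:pert} and \ref{l:mean} and \eqref{e:Fbar} give
\begin{equation}\label{e:star}
|v_*-m|_a\to0,\qquad \|v_*-m\|_{L^4}\prec\kappa^{-\alpha},\qquad \|d_*\|_\IL\le C(\eps\Delta+[\bar F]).
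\end{equation}

\emph{Step 2: an exact expansion.} For arbitrary $\eta\in\IL$ let $d=v^{\xi_*+\eta}-v_*$, so that
\begin{equation}\label{e:d}
L_md=Q^{1/2}\eta-B_{v_*-m}d-B(d,d).
\end{equation}
Put $\mathsf N^2=\|\eta\|_\IL^2+\eps^{-2}\|\Pi d\|_\IL^2$. Expanding the squares,
\[
I_G(\xi_*+\eta)-I_G(\xi_*)=\tfrac12\mathsf N^2+(\xi_*,\eta)+\eps^{-2}(\Pi d,d_*)-\eps^{-2}\int_0^T\langle\Pi d,dY-\bar u\,dt\rangle .
\]
Use \eqref{e:dual}, \eqref{e:d} and $\bar\xi=\eps^{-2}Q^{1/2}p$. The terms $(\bar\xi,\eta)$ cancel, leaving
\begin{equation}\label{e:expand}
I_G(\xi_*+\eta)-I_G(\xi_*)=\tfrac12\mathsf N^2-\eps(\varrho,\eta)+\eps^{-2}(\Pi d,d_*)+\eps^{-2}\bigl(p,B_{v_*-m}d+B(d,d)\bigr).
\end{equation}

\emph{Step 3: the unobserved modes.} Let $\mathcal E=|d|_0^2+\|d\|_{L^2\IH^1}^2$. The cubic term drops out of the energy identity for $d$, so
\[
\mathcal E\le C\bigl(\|d\|_\IL^2+\|\eta\|_\IL\|Q^{1/2}d\|_\IL\bigr).
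\]
Splitting at the cutoff $\mu$ gives $\|d\|_\IL^2\le\eps^2\mathsf N^2+\mu^{-2}\mathcal E$ and $\|Q^{1/2}d\|_\IL\le C(\eps\mathsf N+\mu^{-1-\alpha}\mathcal E^{1/2})$. Since $\mu^{-2-2\alpha}\le\eps$ and $\eps\mu^2\le1$, we conclude that
\begin{equation}\label{e:coarse}
\mathcal E\le C\eps\mathsf N^2,\qquad \|d\|_\IL^2\le C\eps\mu^{-2}\mathsf N^2 .
\end{equation}
Next, $d=\cT(Q^{1/2}\eta-B_{v_*}d-B(d,d))$ and $\|B(d,d)\|_{L^2\IH^{-1}}\le C\mathcal E$. By \eqref{e:T} and \eqref{e:high},
\[
\|(1-\Pi)d\|_\IL\le C(\eps\mathsf N+\mu^{-1}\|d\|_\IL+\mu^{-1}\mathcal E),
\]
and therefore
\begin{equation}\label{e:fine}
\|d\|_\IL\le C\eps\mathsf N(1+\mathsf N/\mu).
\end{equation}

\emph{Step 4: a global lower bound.} Let $\mathsf P=\eps^{-1}\|\nabla p\|_{L^\infty}$, so that $\mathsf P\prec\mu$. The last term of \eqref{e:expand} is at most
\[
\eps^{-1}\mathsf P\bigl(2\|v_*-m\|_\IL\|d\|_\IL+\|d\|_\IL^2\bigr)
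\]
in absolute value. Using \eqref{e:fine} for the first summand and \eqref{e:coarse} for the second, we bound it by
\[
C\mathsf P\|v_*-m\|_\IL\,\mathsf N+C\mathsf P\bigl(\mu^{-1}\|v_*-m\|_\IL+\mu^{-2}\bigr)\mathsf N^2 .
\]
The coefficient of $\mathsf N^2$ is $\prec\kappa^{-\alpha}+\mu^{-1}$, so it tends to zero. Hence, for all $\eta\in\IL$,
\[
I_G(\xi_*+\eta)-I_G(\xi_*)\ge\tfrac14\mathsf N^2-\mathsf E_0\mathsf N,\qquad
\mathsf E_0=C\bigl(\Delta+\eps^{-1}[\bar F]+\mathsf P\|v_*-m\|_\IL\bigr).
\]
The last two summands of $\mathsf E_0$ are $\prec\vartheta_\mu$. The set $\{I_G\le I_G(\xi_*)\}$ lies in $\{\mathsf N\le4\mathsf E_0\}$, and so is bounded. Along a weakly convergent sequence of controls, the trajectories converge strongly in $\IL$ and their projections converge weakly in $H^1(0,T;\Pi\IH)$. Thus $I_G$ is weakly lower semicontinuous, and a minimizer exists.

\emph{Step 5: conclusion.} Let $\xi_*+\eta$ be a minimizer, so that $\mathsf N\le4\mathsf E_0\le1$. By \eqref{e:d}--\eqref{e:fine}, $\|S_m\eta\|_\IL\le C(\|d\|_\IL+\mathcal E)\le C\eps\mathsf N$. Together with \eqref{e:star}, this proves \eqref{e:loc} with $\mathsf E=C\mathsf E_0$.

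Lemma \ref{l:pert} gives $|d|_a\le C\mathsf N\to0$, and \eqref{e:coarse} gives $\|d\|_{L^4}\le C\eps^{1/2}\le C\kappa^{-\alpha}$. So $|\hat v-m|_a\to0$ and $\|\hat v-m\|_{L^4}\prec\kappa^{-\alpha}$. Since $S_{\hat v}-S_m=-U_{\hat v}\cT B_{\hat v-m}S_m$, the first bound in \eqref{e:hess} follows from \eqref{e:HS}.

Finally put $E_1=\eps^{-1}\Pi S_m\sH_m^{-1/2}$ and $E_2=\eps^{-1}\Pi(S_{\hat v}-S_m)\sH_m^{-1/2}$. Then $\|E_1\|\le1$ and
\[
\sH_m^{-1/2}\sH_{\hat v}\sH_m^{-1/2}-1=E_1^*E_2+E_2^*E_1+E_2^*E_2 .
\]
This operator has Hilbert-Schmidt norm $\prec\vartheta$. The formula for the relative entropy of two Gaussians and Pinsker's inequality give the second bound in \eqref{e:hess}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:laplace}]
Apply Proposition \ref{p:min} with $G=R_\eps$ and $\varrho=0$, so that $\Delta=0$. For Gaussians with a common covariance,
\begin{equation}\label{e:shift}
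\TV\bigl(N(\eta,\sH_m^{-1}),N(\eta',\sH_m^{-1})\bigr)=2\Psi\bigl(\tfrac12\|\eta-\eta'\|_{\sH_m}\bigr)-1 .
\end{equation}
The first claim follows from Theorem \ref{t:gauss}, \eqref{e:loc} and \eqref{e:hess}. For the second, write
\[
u-\hat v-S_{\hat v}(\xi-\hat\xi)=(u-\tu)+(\bar u-\hat v)+S_{\hat v}(\hat\xi-\bar\xi)+(S_m-S_{\hat v})(\xi-\bar\xi).
\]
The first three terms are $\prec\eps\vartheta_\mu$, by Theorem \ref{t:gauss}, \eqref{e:loc} and \eqref{e:op}, since $S_{\hat v}=U_{\hat v}U_m^{-1}S_m$. By \eqref{e:hess} the last has root mean square $\prec\eps\vartheta$ under $\gamma^Y$. Chebyshev's inequality and Theorem \ref{t:gauss} give the same bound in probability under $\IP$.
\end{proof}

\section{Inferring The Forcing With Standard 4DVAR}\label{s:bias}

We now determine the cost of omitting the stress. Subsection \ref{ss:bias} computes the bias, and subsection \ref{ss:walls} shows that it occurs in every domain with walls.

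\subsection{The Bias}\label{ss:bias}

For a smooth divergence-free test field $\phi\ne0$, compactly supported in $(0,T)\times D$ and of mean zero on the torus, write $L_u^*\phi=-\partial_t\phi+\nu A\phi+B_u^*\phi$.

\begin{theorem}\label{t:bias}
Let Assumptions \ref{a:prior} and \ref{a:mu} hold, and suppose that $0<\sigma_k\le C\lambda_k^{-\alpha'/2}$ for all $k$, with $\alpha'>2$. Put $R=\frac12\sum_k\sigma_kB(e_k,e_k)\in\IH^{-1}$. With probability tending to one, $I_0$ has a global minimizer. Let $\xi^\circ$ be any such minimizer, with trajectory $v^\circ$, and let $\hat\xi,\hat v$ be as in Theorem \ref{t:laplace}. The following limits hold in probability.
\begin{enumerate}
\item[(i)] The velocity is correct: $\eps^{-1}\|v^\circ-\hat v\|_\IL\to0$.
\item[(ii)] The error of the standard Laplace approximation satisfies
\[
\TV\bigl(\rho^Y,N(\xi^\circ,\sH_{v^\circ}^{-1})\bigr)\to2\Psi\bigl(\tfrac12\|L_u^{-1}R\|_\IL\bigr)-1 .
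\]
The limit is zero if and only if $R=0$.
\item[(iii)] With $s=\|L_u^*\phi\|_\IL$, the posterior laws of
\[
\frac1\eps\int_0^T\langle\phi,dW-Q^{1/2}\hat\xi\,dt\rangle\qquad\text{and}\qquad
\frac1\eps\int_0^T\langle\phi,dW-Q^{1/2}\xi^\circ dt\rangle
\]
converge in total variation to $N(0,s^2)$ and $N((R,\phi),s^2)$ respectively.
\end{enumerate}
\end{theorem}

Smooth averages of the white noise are thus determined at the parametric rate $\eps$. Laplace credible intervals from the corrected method have asymptotically nominal coverage under $\IP$. Those from standard 4DVAR have strictly smaller coverage whenever $(R,\phi)\ne0$.

\begin{proof}
The diagonal of the Green's function of \eqref{e:green} is at most $\omega^{-1}$, where $\omega^2$ is the zeroth order coefficient. For fixed $t\in(0,T)$ and fixed $k$ it is asymptotic to $(2\omega)^{-1}$ as $\eps\to0$. Hence $c_k\le\eps\sigma_k$ for observed modes, and $c_k(t)/\eps\to\sigma_k/2$. By \eqref{e:weyl}, the series $\sum\sigma_k|e_k|^2$ converges uniformly, and
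\[
\sum_{\lambda_k>\mu^2}c_k|e_k|^2\le C\mu^{-2\alpha'}=o(\eps).
\]
By dominated convergence, $R_\eps/\eps\to R$ in $L^2\IH^{-1}$.

All $\sigma_k$ are positive, so $Q^{1/2}\IL$ is dense in $L^2\IH^{-1}$. We may therefore choose $\varrho=\varrho_\eps$ with $\|\varrho\|_\IL\le\kappa$ and $[Q^{1/2}\varrho-R]\to0$. Proposition \ref{p:min} applies with $G=0$, and gives
\begin{equation}\label{e:plain}
\|\xi^\circ-\bar\xi+\eps\varrho\|_{\sH_m}+\eps^{-1}\|v^\circ-\bar u\|_\IL\to0 .
\end{equation}
Together with \eqref{e:loc} for $\hat v$, this proves (i). By \eqref{e:guess}, $U_m\to U_u$ in norm, so
\[
\|\eps\varrho\|_{\sH_m}^2=\eps^2\|\varrho\|_\IL^2+\|\Pi U_m\cT Q^{1/2}\varrho\|_\IL^2\to\|L_u^{-1}R\|_\IL^2 .
\]
Now (ii) follows from Theorem \ref{t:gauss}, \eqref{e:hess}, \eqref{e:shift} and \eqref{e:plain}.

For (iii), note that $(Q^{1/2}\phi,\eta)=(L_m^*\phi,S_m\eta)$. Under $\gamma^Y$, the standard deviation of $\eps^{-1}\int\langle\phi,dW\rangle$ is therefore
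\[
s_\eps=\sup_{\eta\in\IL}\frac{(L_m^*\phi,S_m\eta)}{(\eps^2\|\eta\|_\IL^2+\|\Pi S_m\eta\|_\IL^2)^{1/2}} .
\]
We have $L_m^*\phi\to L_u^*\phi$ in $\IL$. By \eqref{e:op},
\[
s_\eps\le\|L_m^*\phi\|_\IL+C\|(1-\Pi)L_m^*\phi\|_\IL\to s .
\]
For fixed $\eta\neq0$ the quotient tends to $(L_u^*\phi,S_u\eta)/\|S_u\eta\|_\IL$. Since $S_u$ has dense range, it follows that $s_\eps\to s$. Also $s>0$, because $Q^{1/2}\phi\ne0$.

By the same formula, $\eps^{-1}|(Q^{1/2}\phi,\eta)|\le s_\eps\|\eta\|_{\sH_m}$ for all $\eta$. Hence \eqref{e:loc} and \eqref{e:plain} give
\[
\eps^{-1}(Q^{1/2}\phi,\bar\xi-\hat\xi)\to0,\qquad
\eps^{-1}(Q^{1/2}\phi,\bar\xi-\xi^\circ)=(\phi,Q^{1/2}\varrho)+o_\IP(1)\to(R,\phi).
\]
Theorem \ref{t:gauss} completes the proof.
\end{proof}

\subsection{The Effect of Walls}\label{ss:walls}

\begin{proposition}\label{p:walls}
In every smooth bounded domain with no-slip conditions there is an index $k$ with $B(e_k,e_k)\ne0$. Consequently, when the other amplitudes are fixed, $R\ne0$ for all but at most one value of $\sigma_k$.
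\end{proposition}

\begin{proof}
Suppose that $-\Delta e+\nabla\pi=\lambda e$ is a Stokes eigenfunction with $B(e,e)=0$. We first show that the harmonic function $\pi$ is constant. With $\omega={\rm curl}\,e$ we have $e\cdot\nabla\omega=0$ and $\Delta e=\nabla^\perp\omega$. So $\nabla\pi$ is parallel to $e$ wherever $e\ne0$.

The stream function of $e$ is nonconstant, and constant on each boundary component. If $\pi$ were nonconstant, it would have at most countably many critical points in $D$. By Sard's theorem there would be a regular closed streamline in $D$ avoiding them. Then $\pi$ would be strictly monotone around a closed curve, which is impossible.

Now suppose that $B(e_k,e_k)=0$ for all $k$. Then $-\Delta e_k=\lambda_ke_k$, so $A^{-1}$ agrees on $\IH$ with the inverse Dirichlet Laplacian. For $\psi\in C_c^\infty(D)$, the field $v=(-\Delta)^{-1}\nabla^\perp\psi$ is therefore divergence-free and vanishes on $\partial D$. This forces $n\cdot\partial_nv=0$ at each $y\in\partial D$. In terms of the Poisson kernel $\mathcal P$,
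\[
\int_D\mathcal P(x,y)\,n(y)\cdot\nabla^\perp\psi(x)\,dx=0\qquad\text{for all }\psi\in C_c^\infty(D).
\]
Hence $\mathcal P(\cdot,y)$ is constant along chords of $D$ orthogonal to $n(y)$. But it is positive in $D$ and tends to zero at boundary points other than $y$, a contradiction. The last assertion holds because $R$ is affine in $\sigma_k$.
\end{proof}

\end{document}
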